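# Fractional and logarithmic type II blow-up rates for the five-dimensional energy-critical heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known finite-time type II blow-up rates for $u_t=\Delta u+|u|^{4/3}u$ in dimension five are $(T-t)^{-m}$ with $m=3,6,9,\dots$. We show that this list is incomplete. Every rational $m$ that is at least 68 times its denominator occurs, and so does $m=103/4$. The rates $(T-t)^{-3l}|\log(T-t)|^{-3}$ occur for all integers $l\ge23$. The data are smooth. The blow-up points can be prescribed, together with a sign, a rate and a leading constant at each point.

## 1. Introduction

Let $\Omega$ be $\mathbb R^5$ or a smooth bounded domain in $\mathbb R^5$. We consider

$$u_t=\Delta u+f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad f(u)=|u|^{4/3}u.\tag{1.1}$$

The Aubin–Talenti bubbles are

$$U(y)=(1+|y|^2/15)^{-3/2},\qquad U_{\lambda,\xi}(x)=\lambda^{-3/2}U\big((x-\xi)/\lambda\big).$$

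Blow-up at time $T$ is of type II if $(T-t)^{3/4}\|u(t)\|_\infty$ is unbounded.

### Previous results

The formal radial analysis of Filippas, Herrero and Velázquez [FHV], in the form stated in [H], gives the rates $\|u(t)\|_\infty\sim(T-t)^{-3l}$, $l=1,2,\dots$. The rigorous constructions are as follows.

- Del Pino, Musso and Wei [DMW] obtained the rate $(T-t)^{-3}$ at finitely many prescribed points.
- Harada [H] obtained each rate $(T-t)^{-3l}$, $l\geq 2$, at one point.
- Zhang and Zhao [ZZ] combined the rate $(T-t)^{-6}$ at one point with $(T-t)^{-3}$ at others.
- Wei, Ye, Zeng and Zhang [WYZZ] obtained arbitrary combinations of the rates $(T-t)^{-3l}$ for the analogous problem with a critical boundary nonlinearity.

Radial $\dot H^1$-bounded solutions have been classified in dimensions at least seven [KM] and in dimension six [JK]. In dimension five, T. Kim [K] proved that such a solution has exactly one bubble if it blows up, and he records the determination of its possible rates as open. To our knowledge, no finite-time type II rate other than $(T-t)^{-3l}$ has been constructed for (1.1).

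### The new result

Call a triple of integers $(k,d,n)$ *admissible* if

$$4\le k<d<2k,\qquad n>\frac{2d}3+\frac dk-\frac k6-1.\tag{1.2}$$

For such a triple put

$$m(k,d,n)=3+3n+2d+\frac{3d}k .$$

Let $\mathcal R$ consist of the following functions of $\tau$:

1. $\tau^{-3l}$, for integers $l\ge1$;
2. $\tau^{-m}$, when $m=m(k,d,n)\notin3\mathbb Z$ for an admissible triple;
3. $\tau^{-m}|\log\tau|^{-3}$, when $m=m(k,d,n)\in3\mathbb Z$ for an admissible triple.

**Theorem 1.** *Let $q_1,\dots,q_J\in\Omega$ be distinct. Choose signs $\iota_j\in\{\pm1\}$, constants $a_j>0$ and rates $\mathsf r_j\in\mathcal R$. For every sufficiently small $T>0$ there is $u_0\in C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$ and of Schwartz class if $\Omega=\mathbb R^5$, whose solution of (1.1) exists on $[0,T)$ and satisfies*

$$u(t)=\sum_{j=1}^J\iota_jU_{\lambda_j(t),\xi_j(t)}+O_{L^\infty}(1),\qquad |\xi_j-q_j|\le\lambda_j,$$

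$$\lambda_j(t)^{-3/2}=(a_j+o(1))\,\mathsf r_j(T-t)\qquad\text{as }t\to T.$$

*Thus $u$ blows up at time $T$ exactly at the points $q_j$, and the supremum of $|u(t)|$ near $q_j$ is $(a_j+o(1))\mathsf r_j(T-t)$. Moreover $\sup_{t<T}\|\nabla u(t)\|_{L^2}<\infty$.*

*The set $\mathcal R$ contains:*

- *(a) $\tau^{-m}$ for every rational $m$ with denominator $Q$ and $m\ge68Q$;*
- *(b) $\tau^{-3l}|\log\tau|^{-3}$ for every integer $l\ge23$;*
- *(c) $\tau^{-103/4}$.*

In particular every integer $m\ge68$ is a blow-up exponent, every rational number modulo 1 occurs, and the gaps between exponents tend to zero at infinity. The construction of the new rates is non-radial. We do not claim that they occur for radial solutions, or that $\mathcal R$ is the complete list.

### The mechanism

A positive bubble placed at $q$ on a bounded background solution $v$ obeys $\frac d{dt}\lambda^{1/2}\approx\frac\kappa2v(q,t)$, with a constant $\kappa>0$. The classical rates come from backgrounds with $v(q,t)\sim-(T-t)^{l-1}$.

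We use backgrounds whose polynomial part vanishes identically on the line $x=q$. The trace $v(q,t)$ is then generated by the nonlinearity. Since $f$ is not smooth at $0$, a singular nodal set of $v$ produces fractional powers and logarithms in this trace. Section 3 proves this, and it is the main new idea.

Section 4 shows that bubbles can be glued onto such backgrounds, which have limited regularity. We use the inner–outer gluing scheme of [CDM, DDW, DMW]. Adjusting the outer solution at several points by finitely many caloric functions is also done in [WYZZ]. Apart from standard parabolic theory, the only quoted input is the spectral fact stated in Lemma 4.1.

## 2. Notation and a potential estimate

We translate time so that $t\in[-T,0)$, and write $\tau=-t$. Set

$$\mathcal H=\partial_t-\Delta,\qquad \rho(x,t)=(|x|^2+|t|)^{1/2},\qquad \mathcal Q=\mathbb B_1\times(-1,0),$$

where $\mathbb B_r$ is the ball of radius $r$ about $0$ in $\mathbb R^5$. A function is *caloric* if $\mathcal H$ annihilates it. Degrees of polynomials are parabolic, so $t$ has degree two. Equations are understood in distributions.

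Let $K$ be the heat kernel, extended by zero to $t\le0$. It is smooth away from $(0,0)$, and its derivatives of parabolic order $i$ are $O(\rho^{-5-i})$. The following device of subtracting a Taylor polynomial from the kernel is classical; see [B, AV].

**Lemma 2.1.** *Let $\nu>0$ be a non-integer. Let $F$ be supported in $\overline{\mathcal Q}$ and satisfy $\iint_{\rho<r}|F|\le A_0r^{\nu+5}$ for all $r>0$. There is a caloric polynomial $\mathsf T_F$ of degree less than $\nu$, linear in $F$ and with coefficients $O(A_0)$, such that on $\mathcal Q$*

$$|K*F-\mathsf T_F|(x,t)\le CA_0\,\rho(x,t)^\nu+\big(K*(|F|\mathbf 1_{\{\rho<2\rho(x,t)\}})\big)(x,t).\tag{2.1}$$

*The map $F\mapsto\mathsf T_F$ commutes with orthogonal transformations of $x$.*

*Proof.* Let $N=\lfloor\nu\rfloor$. Let $p_{z,s}$ be the Taylor polynomial of degree $N$ at $(0,0)$ of $(x,t)\mapsto K(x-z,t-s)$. It is caloric. Put $\mathsf T_F=\iint p_{z,s}F(z,s)\,dz\,ds$. Dyadic summation gives

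$$\iint_{\rho<r}\rho^{-5-i}|F|\le CA_0r^{\nu-i}\quad(0\le i\le N),\qquad \iint_{\rho\ge r}\rho^{-6-N}|F|\le CA_0r^{\nu-N-1}.$$

The first bound controls the coefficients of $\mathsf T_F$. It also controls the contribution of $p_{z,s}(x,t)$ from the region $\rho(z,s)<2\rho(x,t)$. In the complementary region,

$$|K(x-z,t-s)-p_{z,s}(x,t)|\le C\rho(x,t)^{N+1}\rho(z,s)^{-6-N},$$

and the second bound applies. ∎

**Corollary 2.2.** *Suppose $|F|\le C\rho^a$ on $\mathcal Q$ with $a\ge0$, and let $\nu\in(0,a+2]$ be a non-integer. Extend $F$ by zero. Then $W=K*F-\mathsf T_F$ is continuous on $\overline{\mathcal Q}$, has bounded spatial gradient, and satisfies $\mathcal HW=F$ and $|W|\le C\rho^\nu$ in $\mathcal Q$.*

Indeed, $F$ is bounded, and the last term of (2.1) is $O(\rho^{a+2})$.

## 3. Backgrounds with fractional and logarithmic traces

We consider functions

$$\omega(\tau)=c\,\tau^\gamma|\log\tau|^\varsigma,\qquad c>0,\quad\gamma\ge0,\quad\varsigma\in\{0,1\},\quad \varsigma=0\text{ if }\gamma=0.\tag{3.1}$$

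A *background for $\omega$* is a function $v\in C(\overline{\mathcal Q})$ with bounded spatial gradient such that, for some $\delta>0$,

$$v(0,t)=-(1+o(1))\,\omega(\tau)\ \text{ as }\tau\to0,\qquad|\mathcal Hv-f(v)|\le C\rho^{2\gamma-2+2\delta}\ \text{ in }\mathcal Q.\tag{3.2}$$

Write $x'=(x_3,x_4,x_5)$. A polynomial $p(x',t)$ has the caloric extension

$$\mathcal E[p]=\sum_{i\ge0}\frac{x_1^{2i}}{(2i)!}(\partial_t-\Delta_{x'})^ip.$$

It equals $p$ on $\{x_1=0\}$, and it preserves homogeneity and parity in $x_3$. For an integer $\gamma\ge0$, the polynomial $-c\,\mathcal E[\tau^\gamma]$ is a background for $c\tau^\gamma$, because its error is $O(\rho^{14\gamma/3})$.

**Proposition 3.1.** *Let $(k,d,n)$ be admissible, and put*

$$\mu=\frac43+\frac2k,\qquad\gamma=n+\frac{\mu d}2.$$

*Let $\varsigma=1$ if $\gamma\in\mathbb Z$, and $\varsigma=0$ otherwise. For every $c>0$ there is a background for $c\tau^\gamma|\log\tau|^\varsigma$.*

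Note that $\mu\in(4/3,11/6]$ is not an integer, and that $m(k,d,n)=3(\gamma+1)$. Condition (1.2) gives

$$2n>\mu d-\tfrac k3-2>k.\tag{3.3}$$

We use three homogeneous caloric polynomials, of degrees $k$, $d$ and $2n$:

$$A=\operatorname{Im}(x_1+ix_2)^k,\qquad B=\mathcal E[\tau x_3x_4^{d-3}],\qquad P=\mathcal E[\tau^{n-1}x_3^2].$$

All three vanish on the line $x=0$.

### 3.1. The key integral

**Lemma 3.2.** *Let*

$$I(\tau)=\int_\tau^1\!\int_{\mathbb B_1}K(x,s-\tau)\,\big(|A+B|^{4/3}P\big)(x,-s)\,dx\,ds.$$

*There are a polynomial $p$ of ordinary degree less than $\gamma$ and a constant $c_*\ne0$ such that*

$$I(\tau)=p(\tau)+(c_*+o(1))\,\tau^\gamma|\log\tau|^\varsigma\qquad\text{as }\tau\downarrow0.$$

*Proof.* **Step 1: removing the smooth part.** Using real cube roots, define

$$G(a,b)=|a+b|^{4/3}-|a|^{4/3}-\tfrac43a^{1/3}b.$$

By strict convexity, $G(a,b)>0$ for $b\ne0$. Treating $|a|\le2|b|$ and $|a|>2|b|$ separately gives

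$$G\le C\min(|b|^{4/3},|a|^{-2/3}b^2),\qquad|\partial_bG|\le C\min(|b|^{1/3},|a|^{-2/3}|b|).$$

Hence

$$|G|+|\partial_bG|\le C(1+b^2)(1+|a|)^{-2/3}.\tag{3.4}$$

Since $A$ does not depend on time, $(|A|^{4/3}+\frac43A^{1/3}B)P$ is a polynomial in $s$ whose coefficients are bounded functions on $\mathbb B_1$. Its contribution to $I$ is a finite sum of terms

$$\int_0^{1-\tau}(\sigma+\tau)^i\varphi_i(\sigma)\,d\sigma,$$

with $\varphi_i$ bounded and smooth on $(0,\infty)$. These terms are smooth near $\tau=0$.

In the remaining integral we may replace $\mathbb B_1$ by $\mathbb R^5$. This also adds a smooth function of $\tau$, since $K$ is smooth and rapidly decreasing on $|x|\ge1$. It therefore suffices to study

$$\int_\tau^1\mathcal J(s-\tau,s)\,ds,\qquad\mathcal J(\sigma,s)=\int_{\mathbb R^5}K(x,\sigma)\,\big(G(A,B)P\big)(x,-s)\,dx.$$

**Step 2: concentration on $\{x_1=x_2=0\}$.** For $0<\sigma\le s\le1$ put

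$$\theta=\sigma/s,\qquad\beta=s^{(d-k)/(2k)},\qquad x=\sqrt s\,X,\qquad X=(\beta\zeta,X'),\quad \zeta\in\mathbb R^2,\ X'\in\mathbb R^3.$$

Then $A(x)=s^{d/2}A(\zeta)$ and $B(x,-s)=s^{d/2}B(X,-1)$. The function $G$ is homogeneous of degree $4/3$, and $s^{2d/3+n}\beta^2=s^{\gamma-1}$. Therefore $\mathcal J=s^{\gamma-1}\Phi(\theta,\beta)$, where

$$\Phi(\theta,\beta)=\iint K(X,\theta)\,G\big(A(\zeta),B(X,-1)\big)\,P(X,-1)\,d\zeta\,dX'.$$

Since $2k/3>5/2$ and $|\sin k\varphi|^{-2/3}$ is integrable in $\varphi$,

$$\int_{\mathbb R^2}(1+|\zeta|)^{1/2}(1+|A(\zeta)|)^{-2/3}\,d\zeta<\infty.\tag{3.5}$$

Scaling and the reflection $\zeta_2\mapsto-\zeta_2$ give $\int G(A(\zeta),b)\,d\zeta=c_k|b|^\mu$, with $0<c_k<\infty$. Consequently

$$\Phi(\theta,0)=c_k\int_{\mathbb R^3}K((0,X'),\theta)\,|X_3X_4^{d-3}|^\mu X_3^2\,dX'=c_1\theta^\alpha,$$

where $c_1>0$ and

$$\alpha=\mu(d-2)/2=\gamma-n-\mu>0.$$

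To estimate $\Phi(\theta,\beta)-\Phi(\theta,0)$, fix $i\ge0$ and set

$$\Theta(X,a)=\theta^i\partial_\theta^iK(X,\theta)\,G(a,B(X,-1))\,P(X,-1).$$

The polynomial $P(\cdot,-1)$ is even and vanishes at $0$, so it vanishes there to second order. Using (3.4) and $\theta\le1$, we get

$$|\Theta|+\theta^{1/2}|\nabla_X\Theta|\le C_i\,\theta^{-3/2}e^{-|X|^2/(8\theta)}(1+|a|)^{-2/3}.$$

The mean value theorem and the inequality $\min(1,z)\le z^{1/2}$ then give

$$|\Theta((\beta\zeta,X'),a)-\Theta((0,X'),a)|\le C_i\Big(\frac{\beta|\zeta|}{\sqrt\theta}\Big)^{1/2}\theta^{-3/2}e^{-|X'|^2/(8\theta)}(1+|a|)^{-2/3}.$$

Put $a=A(\zeta)$ and integrate, using (3.5). We obtain

$$|\theta^i\partial_\theta^i(\Phi(\theta,\beta)-\Phi(\theta,0))|\le C_i\,\beta^{1/2}\theta^{-1/4}.$$

Choose a non-integer $\gamma'\in(\gamma,\gamma+\frac{d-k}{4k}]$. We have proved that

$$\mathcal J(\sigma,s)=c_1s^{\gamma-1}(\sigma/s)^\alpha+\mathcal J_1(\sigma,s),\qquad|\partial_\sigma^i\mathcal J_1|\le C_i\,\sigma^{-i}s^{\gamma'-1}(s/\sigma)^{1/4}.\tag{3.6}$$

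**Step 3: the remainder.** Let $N=\lfloor\gamma'\rfloor$. By (3.6), $\int_\tau^{2\tau}\mathcal J_1(s-\tau,s)\,ds=O(\tau^{\gamma'})$. Taylor's formula in the first variable gives

$$\int_{2\tau}^1\mathcal J_1(s-\tau,s)\,ds=\sum_{i=0}^N\frac{(-\tau)^i}{i!}\int_{2\tau}^1(\partial_\sigma^i\mathcal J_1)(s,s)\,ds+O\Big(\tau^{N+1}\int_{2\tau}^1s^{\gamma'-N-2}ds\Big).$$

The last term is $O(\tau^{\gamma'})$. Extending the integrals in the sum down to $s=0$ also costs $O(\tau^{\gamma'})$. So $\mathcal J_1$ contributes a polynomial plus $O(\tau^{\gamma'})$.

**Step 4: the main term.** Since $\alpha>0$, we have $\sum_i|\binom\alpha i|<\infty$. Hence

$$\int_\tau^1s^{\gamma-1}\Big(1-\frac\tau s\Big)^\alpha ds=\sum_{i\ge0}(-1)^i\binom\alpha i\frac{\tau^i-\tau^\gamma}{\gamma-i},$$

where the fraction means $\tau^\gamma|\log\tau|$ if $i=\gamma$.

Suppose $\gamma\in\mathbb Z$. The sum is a polynomial plus $(-1)^\gamma\binom\alpha\gamma\tau^\gamma|\log\tau|+O(\tau^\gamma)$. The binomial coefficient is nonzero because $\alpha=\gamma-n-\mu\notin\mathbb Z$.

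Suppose $\gamma\notin\mathbb Z$. The sum is a convergent power series in $\tau$ plus $\tau^\gamma$ times

$$\sum_{i\ge0}\binom\alpha i\frac{(-1)^i}{i-\gamma}=\frac{\Gamma(-\gamma)\,\Gamma(\alpha+1)}{\Gamma(1-n-\mu)}.$$

This identity is the analytic continuation to $z=-\gamma$ of Euler's formula for $\int_0^1t^{z-1}(1-t)^\alpha dt$. The right side is nonzero because $\mu\notin\mathbb Z$.

In both cases, powers $\tau^i$ with integer $i\ge\gamma$ are absorbed in the error term. ∎

### 3.2. Proof of Proposition 3.1

**An antisymmetric approximate solution.** The polynomial $A+B$ is odd under the map $(x_2,x_3)\mapsto(-x_2,-x_3)$. Start from $v^{(0)}=A+B$ and $F^{(0)}=f(v^{(0)})=O(\rho^{7k/3})$. Using Corollary 2.2, define successively

$$\mathcal HW^{(i)}=F^{(i)},\qquad v^{(i+1)}=v^{(i)}+W^{(i)},\qquad F^{(i+1)}=f(v^{(i+1)})-f(v^{(i)}).$$

Then $f(v^{(i)})-\mathcal Hv^{(i)}=F^{(i)}$ and $|F^{(i+1)}|\le C|W^{(i)}|$. Since $7k/3+2=k+\mu k$, we can take $W^{(i)}=O(\rho^{k+\mu k-1/2+2i})$. These exponents are not integers. Each step preserves oddness.

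After finitely many steps we obtain $v_0$ with

$$v_0(0,t)\equiv0,\qquad v_0=A+B+O(\rho^{k+\mu k-1/2}),\qquad\mathcal Hv_0-f(v_0)=O(\rho^{2\gamma}).\tag{3.7}$$

**Breaking the symmetry.** Put $\nu=2n+\mu k-\frac12$, a non-integer less than $2\gamma$. Corollary 2.2 gives $W$ with

$$\mathcal HW=f'(A+B)P,\qquad W=O(\rho^\nu).\tag{3.8}$$

Up to a polynomial, $W(0,-\tau)$ equals $\frac73I(\tau)$. By Lemma 3.2,

$$W(0,-\tau)=p_1(\tau)+(\tfrac73c_*+o(1))\,\tau^\gamma|\log\tau|^\varsigma,$$

where $p_1$ is a polynomial of ordinary degree less than $\gamma$. The bound $W=O(\rho^\nu)$ forces $p_1$ to contain only powers $\tau^i$ with $2i\ge\nu$. Replacing $W$ by $W-\mathcal E[p_1]$ therefore preserves (3.8), and we may assume $p_1=0$.

Set

$$v=v_0+c_2(P+W),\qquad c_2=-\frac{3c}{7c_*}.$$

Since $v_0$ and $P$ vanish on $x=0$, the first condition in (3.2) holds.

For the second, use $|f''(a)|\le C|a|^{1/3}$, $v_0=O(\rho^k)$, $P+W=O(\rho^{2n})$ and $2n>k$. These give

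$$\mathcal Hv-f(v)=O(\rho^{2\gamma})+c_2\big(f'(A+B)-f'(v_0)\big)P-c_2f'(v_0)W+O(\rho^{k/3+4n}).$$

By (3.7) and (3.8), the two middle terms are $O(\rho^{2n+2\mu k-5/2})$. This exponent exceeds $2\gamma-2=2n+\mu d-2$, because $\mu(2k-d)>\frac12$. Finally, $k/3+4n>2\gamma-2$ by (3.3). ∎

## 4. Gluing bubbles onto a background

Assume that the balls $q_j+\mathbb B_3$ are disjoint and contained in $\Omega$. Put $D_j=q_j+\mathbb B_1$ and $\rho_j=\rho(x-q_j,t)$. Define

$$V=f'(U),\qquad L=\Delta+V,\qquad Z_0=\tfrac32U+y\cdot\nabla U,\qquad Z_i=\partial_iU\quad(1\le i\le5),$$

and write $Z=(Z_0,\dots,Z_5)$ and $\langle y\rangle=1+|y|$. Then $LZ_i=0$, $|Z|\le C\langle y\rangle^{-3}$ and $V\le C\langle y\rangle^{-4}$. The $Z_i$ are mutually orthogonal in $L^2(\mathbb R^5)$. Integration by parts gives

$$\kappa:=-\frac{\int VZ_0}{\int Z_0^2}=\frac32\,\frac{\int U^{7/3}}{\int Z_0^2}>0.$$

Fix signs $\iota_j$ and functions $\omega_j$ of the form (3.1), with exponents $\gamma_j$. Put

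$$\bar\lambda_j=\Big(\frac\kappa2\int_0^\tau\omega_j\Big)^2\asymp\tau^2\omega_j^2.$$

**Theorem 2.** *Fix $C_0,\delta>0$ and a function $\vartheta$ with $\vartheta(\tau)\to0$ as $\tau\to0$. There is $T_0>0$ such that the following holds for $T\le T_0$. Let $v\in C(\overline\Omega\times[-T,0])$ vanish on $\partial\Omega$ and satisfy:*

- *(B1) $|v|+|\nabla v|\le C_0$;*
- *(B2) $|v(q_j,t)+\iota_j\omega_j(\tau)|\le\vartheta(\tau)\,\omega_j(\tau)$ for each $j$;*
- *(B3) $E:=\mathcal Hv-f(v)$ satisfies $|E|\le C_0\rho_j^{2\gamma_j-2+2\delta}$ in each $D_j$, and $|E|\le C_0$ elsewhere.*

*Then (1.1) has a solution $u$ on $[-T,0)$, with parameters satisfying $|\xi_j-q_j|\le\lambda_j$ and $\lambda_j/\bar\lambda_j\to1$ as $t\to0$, such that*

$$\Big|u-v-\sum_j\iota_jU_{\lambda_j,\xi_j}\Big|\le C\sum_j\frac{\omega_j\lambda_j}{\lambda_j+|x-q_j|}+o_{T\to0}(1).$$

*The function $(u-v)(\cdot,-T)$ is smooth on $\overline\Omega$, and of Schwartz class if $\Omega=\mathbb R^5$.*

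The setting of [DMW] corresponds to constant $\omega_j$.

Decreasing $\delta$, we may assume that $\delta<\frac12$ and that $\nu_j:=2\gamma_j+\delta\notin\mathbb Z$ for all $j$. We first fix a large constant $R$ and then take $T$ small. In the proof, $C$ is independent of $R$ and $T$, and $C_R$ may depend on $R$. The letter $\varepsilon$ denotes quantities that tend to zero as $T\to0$ with $R$ fixed.

Let $\eta$ be a smooth radial cutoff with $0\le\eta\le1$, equal to $1$ on $\mathbb B_1$ and compactly supported in $\mathbb B_2$. Put $\eta_R=\eta(\cdot/R)$ and $\chi_j(x)=\eta(2(x-q_j))$. When working near one point we drop the index $j$ and take $q_j=0$.

### 4.1. The inner problem

Write $e_0=(1,0,\dots,0)\in\mathbb R^6$.

**Lemma 4.1.** *For large $R$ there is a linear map $\mathcal B:L^2(\mathbb B_{4R})\to\mathbb R^6$ with*

$$\|\mathcal B\|\le C,\qquad|\mathcal BV-\kappa e_0|\le CR^{-1/2},\tag{4.1}$$

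*and with the following property for small $T$. Let $\lambda(t)$ and $h(y,t)$ be continuous, with $\bar\lambda/4\le\lambda\le4\bar\lambda$ and $|h|\le\omega\langle y\rangle^{-3}$. Then*

$$\lambda^2\phi_t=L\phi+h+(\mathcal Bh)\cdot Z\quad\text{in }\mathbb B_{4R}\times(-T,0)$$

*has a solution, linear in $h$ and smooth at $t=-T$, such that*

$$|\phi|+|\nabla\phi|\le C_R\,\omega\ \text{ for }|y|\le2R,\qquad|\phi|+R|\nabla\phi|\le CR^{-1/2}\omega\ \text{ for }R\le|y|\le2R.\tag{4.2}$$

*If $(\lambda,h)$ converge locally uniformly within these bounds, then $\phi(t)$ converges in $C^1(\overline{\mathbb B}_{2R})$ for each $t$.*

*Proof.* We use the following classical fact, obtained by stereographic projection (see [BE]). The eigenvalues of $-\Delta\varphi=\Lambda U^{4/3}\varphi$ in $\dot H^1(\mathbb R^5)$ are $(2i+3)(2i+5)/15$, $i\ge0$. The first two have multiplicities $1$ and $6$.

The third eigenvalue is $21/5$. So $\int V\varphi^2\le\frac59\int|\nabla\varphi|^2$ on a subspace of codimension seven. By Poincaré's inequality and the min–max principle, there is $c>0$ such that the Dirichlet realization $L_R$ of $L$ on $\mathbb B_{4R}$ has at most seven eigenvalues greater than $-cR^{-2}$.

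Since $\langle LU,U\rangle>0$, testing with $\eta_RU$ shows that the top eigenvalue satisfies $\Lambda_R\ge c_0>0$ for large $R$. Let $Y$ be its normalized eigenfunction.

Let $\Pi$ be the spectral projection of $L_R$ for the interval $(-cR^{-2},cR^{-2})$. Its rank is at most six. From $\|L(\eta_RZ_i)\|_2\le CR^{-5/2}$ we get $\|(1-\Pi)\eta_RZ_i\|_2\le CR^{-1/2}$. Also $\|(1-\eta_R)Z_i\|_2\le CR^{-1/2}$. Restricting to the ball and extending by zero, we conclude that

$$\|\Pi Z_i-Z_i\|_{L^2(\mathbb R^5)}\le CR^{-1/2}.\tag{4.3}$$

Hence the six functions $\Pi Z_i$ form a basis of the range of $\Pi$. On the orthogonal complement of this range and $Y$, we have $L_R\le-cR^{-2}$.

Define $b=\mathcal Bh$ by $\Pi(h+b\cdot Z)=0$, that is,

$$\sum_ib_i\langle\Pi Z_i,\Pi Z_l\rangle=-\langle h,\Pi Z_l\rangle,\qquad0\le l\le5.$$

Then (4.1) follows from (4.3).

Put $H=h+(\mathcal Bh)\cdot Z$, so that $\Pi H=0$ and $|H|\le C\omega\langle y\rangle^{-3}$. Use the time variable $s=\int_{-T}^t\lambda^{-2}\in[0,\infty)$. For $s<0$, extend $H$ by zero and $\omega$ by its initial value. Then $|\partial_s\log\omega|\le C\lambda^2/\tau\le\varepsilon$. With $H^\perp=H-\langle H,Y\rangle Y$, define

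$$\phi(s)=-Y\int_s^\infty e^{\Lambda_R(s-s')}\langle H(s'),Y\rangle\,ds'+\int_{-\infty}^se^{(s-s')L_R}H^\perp(s')\,ds'.\tag{4.4}$$

This solves $\phi_s=L\phi+H$ for all real $s$, and $\phi(0)$ is a multiple of $Y$. Once $\varepsilon\ll R^{-2}$, it satisfies $\|\phi(s)\|_2\le CR^2\omega$.

Interior parabolic estimates give $\|\phi(s)\|_{C^{1,1/2}(\overline{\mathbb B}_{2R})}\le C_R\omega$. For $R\le|y|\le2R$, apply the rescaled interior estimates on $(y+\mathbb B_{R/2})\times(s-R^2,s]$. On this cylinder $R^2V\le C$ and $|H|\le CR^{-3}\omega$, so

$$|\phi|+R|\nabla\phi|\le C\big(R^{-5/2}\cdot R^2\omega+R^2\cdot R^{-3}\omega\big)\le CR^{-1/2}\omega.$$

For the last assertion, write (4.4) in the variable $t$. Dominated convergence gives convergence in $L^2$, and the $C^{1,1/2}$ bound upgrades it to $C^1$. ∎

### 4.2. The outer problem

Put $\ell_j=R\bar\lambda_j$ and $r_j=\ell_j+|x-q_j|$. In $D_j$ define

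$$S=\frac{\omega_j\ell_j}{r_j^3},\qquad M=\frac{\omega_j\ell_j}{r_j},\qquad S'=\rho_j^{\nu_j+\delta-2},\qquad M'=\rho_j^{\nu_j}.$$

Outside $\bigcup_jD_j$ set $S=M=0$ and $S'=M'=1$. Hypothesis (B3) reads $|E|\le CS'$.

**Lemma 4.2.** *There is a linear operator $\mathcal O$ with the following property. If $|g|\le aS+a'S'$ on $\Omega\times(-T,0)$, then $\psi=\mathcal Og$ solves $\mathcal H\psi=g$, vanishes on $\partial\Omega$, and satisfies*

$$|\psi|\le CaM+\varepsilon(a+a')M'.\tag{4.5}$$

*Its initial value is smooth on $\overline\Omega$, and of Schwartz class if $\Omega=\mathbb R^5$. For fixed $a,a'$, the functions $\mathcal Og$ are equicontinuous on compact subsets of $\overline\Omega\times[-T,0)$, and almost everywhere convergence of $g$ implies locally uniform convergence of $\mathcal Og$.*

*Proof.* Normalize $a+a'=1$, extend $g$ by zero, and put $g_j=g\mathbf 1_{D_j}$.

*The potential near one point.* We have $\omega\ell\le\varepsilon\tau^{\gamma+1}$ and $\int_{|x|<\varrho}r^{-3}dx\le C\varrho^2$. For $\varrho\le4$ we also have

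$$\int_0^{\min(\varrho^2,T)}\ \sup_{x\in D,\ \rho<\varrho}S'\,d\tau\le CT^{\delta/2}\varrho^\nu.\tag{4.6}$$

To see this, bound $S'$ by $\varrho^{\nu+\delta-2}$ if the exponent is nonnegative, and by $\tau^{(\nu+\delta-2)/2}$ otherwise. Together these estimates give $\iint_{\rho<\varrho}|g_j|\le\varepsilon\varrho^{\nu+5}$ for all $\varrho>0$. So Lemma 2.1 applies with $A_0=\varepsilon$.

By (4.6), $S'$ contributes at most $\varepsilon\rho^\nu$ to the last term of (2.1). For $S$ we use the elementary bound

$$\int K(x-z,\sigma)(\ell+|z|)^{-3}dz\le C(\ell+|x|+\sqrt\sigma)^{-3}.$$

Regarding $\omega$ and $\ell$ as functions of $\tau$, the contribution of $S$ is at most

$$C\int_\tau^{\min(4\rho^2,T)}\frac{\omega(s)\ell(s)}{(\ell(s)+|x|+\sqrt{s-\tau})^3}\,ds.$$

For $s\le2\tau$ we have $\omega(s)\asymp\omega(\tau)$ and $\ell(s)\asymp\ell(\tau)$, so this part is at most $CM$. For $s>2\tau$ the denominator is at least $\rho^3$, so this part is at most $\varepsilon\rho^{2\gamma+1}$. Hence

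$$|K*g_j-\mathsf T_{g_j}|\le CaM+\varepsilon M'\quad\text{in }D_j,\tag{4.7}$$

and the coefficients of $\mathsf T_{g_j}$ are at most $\varepsilon$.

*The Dirichlet solution.* Let $\psi_0$ solve $\mathcal H\psi_0=g$ with zero initial and boundary values, given by Duhamel's formula and extended by zero for $t<-T$.

Away from the balls $q_j+\mathbb B_{1/2}$, the function $g$ is bounded by $C$, so this part has potential at most $CT$. The part of $g$ in $q_j+\mathbb B_{1/2}$ has $L^1$ norm at most $\varepsilon$, so its potential is at most $\varepsilon$ outside $D_j$.

By the maximum principle, $|\psi_0-K*g|\le\varepsilon$. It follows that $|\psi_0|\le\varepsilon$ outside $\bigcup_jD_j$. It also follows that $\psi_0-K*g_j$, which is caloric in $D_j\times(-\infty,0)$, is bounded there by $\varepsilon$. By interior estimates this function differs from its Taylor polynomial of degree $\lfloor\nu_j\rfloor$ at $(q_j,0)$ by at most $\varepsilon\rho_j^{\nu_j}$.

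Together with (4.7), this gives caloric polynomials $p_j$ of degree less than $\nu_j$, linear in $g$ and with coefficients at most $\varepsilon$, such that

$$|\psi_0-p_j|\le CaM+\varepsilon M'\quad\text{in }D_j.$$

*Removing the polynomials.* If $\Omega$ is bounded, let $\mathcal X$ be the space of finite linear combinations of Dirichlet eigenfunctions. If $\Omega=\mathbb R^5$, let $\mathcal X$ be the space of real functions with Fourier transform in $C_c^\infty$.

Every function in $C_c^\infty(\Omega)$ is a limit of elements of $\mathcal X$ in each $C^N$ norm. So the map sending $\varphi\in\mathcal X$ to its jets of orders $\lfloor\nu_j\rfloor$ at the points $q_j$ has dense range. The target is finite-dimensional, so the map is onto. Fix a linear right inverse, independent of $R$ and $T$, and let $\varphi$ correspond to the jets of $p_j(\cdot,0)$.

The function $e^{t\Delta}\varphi$ is defined and smooth for all $t\in[-1,0]$. A caloric polynomial is determined by its value at $t=0$, so the Taylor polynomial of $e^{t\Delta}\varphi$ at $(q_j,0)$ is $p_j$. Thus $|e^{t\Delta}\varphi|\le\varepsilon$ everywhere, and $|e^{t\Delta}\varphi-p_j|\le\varepsilon M'$ in $D_j$. Then

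$$\mathcal Og=\psi_0-e^{t\Delta}\varphi$$

satisfies (4.5) and has the stated initial regularity.

The functions $g$ are uniformly bounded away from $t=0$, so parabolic Hölder estimates give equicontinuity. The convergence statement follows from dominated convergence, applied to the potentials and to the coefficients of $\mathsf T_{g_j}$, together with the interior estimates used above. ∎

### 4.3. The fixed point

Let $\mathcal C$ be the set of continuous functions $\psi:\overline\Omega\times[-T,0)\to\mathbb R$ and $b^j:[-T,0)\to\mathbb R^6$, $1\le j\le J$, with

$$|\psi|\le R^{-1/4}M+M',\qquad|b^j+\kappa\omega_je_0|\le\tfrac\kappa2\omega_j.\tag{4.8}$$

This set is nonempty, convex and closed in the topology of locally uniform convergence.

Near each point write $b=(b_0,b')$ with $b'\in\mathbb R^5$, and define

$$\lambda^{1/2}=-\frac12\int_t^0b_0,\qquad\xi=q-\int_t^0\lambda^{1/2}b',\qquad y=\frac{x-\xi}\lambda.$$

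Then $(\dot\lambda,\dot\xi)=\lambda^{1/2}b$ and $\bar\lambda/4\le\lambda\le9\bar\lambda/4$. Since $|b'|\le|b_0|$, we also have $|\xi-q|\le\lambda$.

Write $U_j=U_{\lambda_j,\xi_j}$. We look for a solution of the form

$$u=\sum_j\iota_j\chi_jU_j+w,\qquad w=v+\psi+\sum_j\iota_j\eta_R(y_j)\,\phi_j(y_j,t).\tag{4.9}$$

Since $f$ is odd, all computations near $q_j$ may be done with $\iota_j=1$, after multiplying $u,v,\psi,E$ and the source $g$ below by $\iota_j$.

**A basic bound.** Suppose $\psi$ satisfies the first bound in (4.8). We claim that in $D_j$

$$|v+\psi+\omega|\le R^{-1/4}\,\omega\,\frac\ell r+\varepsilon(\tau)\,\omega\,\frac r\ell,\tag{4.10}$$

where $\varepsilon(\tau)\to0$ as $\tau\to0$ for fixed $R$. By (B1), (B2) and (4.8), the left side is at most

$$R^{-1/4}M+\vartheta\omega+C\tau^{\nu/2}+C(|x|+|x|^\nu).$$

We have $\tau^{\nu/2}=o(\omega)$. With $\nu'=\min(1,\nu)$, we have $|x|+|x|^\nu\le2\ell^{\nu'}r/\ell$. Finally $\ell\asymp R\tau^2\omega^2$ implies $\ell^{\nu'}=o(\omega)$. This proves (4.10).

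**The inner correction.** Put

$$h[\psi](y,t)=V(y)\,(v+\psi)(\xi+\lambda y,t),\qquad|y|\le4R.$$

In this region $r\asymp\ell$, and $\chi=1$ if $T$ is small. By (4.10), $|h[\psi]|\le C\omega\langle y\rangle^{-4}$. Let $\phi$ be the solution given by Lemma 4.1 for $h[\psi]$. It satisfies (4.2). In particular $|w|\le C_R$.

**The outer source.** Set

$$\mathcal N=f(\chi U_j+w)-f(\chi U_j)-f'(\chi U_j)w-f(w).$$

In $D_j$ define $g=g^{(1)}+g^{(2)}+g^{(3)}$ by

$$\begin{aligned}
g^{(1)}&=\lambda^{-2}\Big\{(\chi-\eta_R)\,b\cdot Z+(\chi^{4/3}-\eta_R)V(v+\psi)+[\Delta_y,\eta_R]\phi\Big\},\\
g^{(2)}&=\lambda^{-1/2}(b_0y+b')\cdot\nabla_y(\eta_R\phi)+\big(f(w)-f(v+\psi)\big)+\mathcal N,\\
g^{(3)}&=f(v+\psi)-f(v)-E+[\Delta,\chi]U_j+f(\chi U_j)-\chi f(U_j).
\end{aligned}$$

Here brackets denote commutators. Outside $\bigcup_jD_j$ put $g=f(v+\psi)-f(v)-E$.

We have $\partial_tU_j=-\lambda^{-2}b\cdot Z$, $\Delta U_j=-f(U_j)$ and $f'(\chi U_j)=\chi^{4/3}\lambda^{-2}V$. Substitution shows that (4.9) solves (1.1) provided

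$$\psi=\mathcal Og,\qquad b^j=\mathcal Bh_j[\psi]\quad(1\le j\le J).\tag{4.11}$$

*Estimate of $g^{(1)}$.* This term is supported in $|y|\ge R$, where $\lambda|y|\asymp r$. Its first summand is at most $C\omega\lambda r^{-3}\le CR^{-1}S$. By (4.10), $|v+\psi|\le C\omega r/\ell$, so the second is at most $C\lambda^2r^{-3}\omega/\ell\le CR^{-2}S$. The third is supported in $R\le|y|\le2R$, where $S\asymp\omega\ell^{-2}$. By (4.2) it is at most $CR^{-1/2}S$.

*Estimate of $g^{(2)}$.* The first two summands are supported in $|y|\le2R$, where again $S\asymp\omega\ell^{-2}$. They are at most $C_R(\lambda^{-1/2}\omega^2+\omega)\le\varepsilon S$.

For $\mathcal N$ we use, for real $\alpha,\beta$,

$$|f(\alpha+\beta)-f(\alpha)-f'(\alpha)\beta-f(\beta)|\le C|\alpha||\beta|^{4/3}.$$

This follows by expanding at $\alpha$ if $|\beta|\le|\alpha|$, and at $\beta$ otherwise. Since $r\le CR\lambda\langle y\rangle$ and $\lambda^{1/2}\asymp\tau\omega$,

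$$|\mathcal N|\le C_RU_j\le C_R\lambda^{3/2}r^{-3}\le C_R\,\tau S\le\varepsilon S.\tag{4.12}$$

*Estimate of $g^{(3)}$.* The cutoff terms are bounded and supported in $\frac12\le|x|\le1$. Also $|E|\le CS'$ and $|f(v+\psi)-f(v)|\le C(M+M')$. In $D_j$ we have $M\le\omega\le CS'$, and everywhere $M'\le CS'$. So $|g^{(3)}|\le CS'$, and the same bound holds for $g$ outside $\bigcup_jD_j$.

Altogether,

$$|g|\le(CR^{-1/2}+\varepsilon)S+CS'.$$

**Conclusion.** Define a map on $\mathcal C$ by

$$\hat\psi=\mathcal Og,\qquad\hat b^j=\mathcal Bh_j[\hat\psi],$$

where $h_j$ is formed with the parameters $\lambda_j,\xi_j$ coming from $b^j$. By Lemma 4.2,

$$|\hat\psi|\le(CR^{-1/2}+\varepsilon)M+\varepsilon M'.\tag{4.13}$$

For $R$ large and then $T$ small, $\hat\psi$ satisfies the first bound in (4.8). So (4.10) holds for $\hat\psi$, and (4.1) gives

$$|\hat b^j+\kappa\omega_je_0|\le(CR^{-1/4}+\varepsilon)\,\omega_j\le\tfrac\kappa2\omega_j.$$

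Thus the map sends $\mathcal C$ into itself.

The map is continuous. Indeed, convergence in $\mathcal C$ gives uniform convergence of $\lambda_j$ and $\xi_j$ by dominated convergence. Lemma 4.1 then gives pointwise convergence of $g$, and Lemma 4.2 gives locally uniform convergence of $\hat\psi$, hence of $\hat b^j$.

Its image is relatively compact. The functions $\hat\psi$ are locally equicontinuous by Lemma 4.2. So are the $\hat b^j$, because $\lambda_j$ and $\xi_j$ are uniformly Lipschitz.

The Schauder–Tychonoff theorem gives a fixed point, which solves (4.11). The resulting $u$ is a continuous distributional solution, bounded away from $t=0$. It is therefore classical for $t>-T$. The bound in Theorem 2 follows from (4.2) and (4.13), and the regularity of $(u-v)(\cdot,-T)$ follows from Lemmas 4.1 and 4.2.

### 4.4. The exact asymptotics of the scale

It remains to show that $\lambda/\bar\lambda\to1$. Now $R$ and $T$ are fixed, and $o(\cdot)$ refers to $t\to0$.

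In the region where $\chi=1$, the function $\tilde w(y,t)=w(\xi+\lambda y,t)$ is bounded and solves

$$\lambda^2\tilde w_t=L\tilde w+b\cdot Z+\lambda^2(\mathcal N+f(w))+\lambda^{3/2}(b_0y+b')\cdot\nabla\tilde w.$$

Fix $R'\ge2R$. For $t$ near $0$, test this equation against $\zeta=\eta_{R'}Z_0$. We treat the terms in turn.

- By (4.12), $\lambda^2|\mathcal N+f(w)|\le C_R\lambda^{1/2}=o(\omega)$.
- The last term contributes $o(\omega)$ after integration by parts.
- By parity, $\int Z_i\zeta=0$ for $i\ge1$.
- The function $L\zeta$ is supported in $R'\le|y|\le2R'$, with $\|L\zeta\|_{L^1}\le C$ and $\int L\zeta=\int V\zeta$. On this annulus $w=v+\psi$, so (4.10) gives $|\tilde w+\omega|\le(CR/R'+o(1))\omega$.

Hence

$$\lambda^2\frac d{dt}\int\tilde w\zeta=b_0\int Z_0\zeta-\omega\int V\zeta+\big(O(R/R')+o(1)\big)\omega.$$

Integrate over $(t,0)$. Since $\int\tilde w\zeta$ is bounded and $\lambda$ decreases to zero, integration by parts shows that the left side becomes $O_{R'}(\lambda^2)=o(\int_0^\tau\omega)$. Using $\int_t^0b_0=-2\lambda^{1/2}$, we get

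$$\frac{2\lambda^{1/2}}{\int_0^\tau\omega}\int Z_0\zeta=-\int V\zeta+O(R/R')+o(1).$$

Let $t\to0$ and then $R'\to\infty$. This gives $2\lambda^{1/2}/\int_0^\tau\omega\to\kappa$ and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

The scaling $u\mapsto a^{3/2}u(ax,a^2t)$ changes the constants $a_j$ only by fixed factors. So we may assume that the balls $q_j+\mathbb B_3$ are disjoint and contained in $\Omega$.

**Choice of backgrounds.** For $\omega$ as in (3.1),

$$\bar\lambda^{-3/2}=(1+o(1))\Big(\frac{2(\gamma+1)}{\kappa c}\Big)^3\tau^{-3(\gamma+1)}|\log\tau|^{-3\varsigma}.$$

By Section 3, for each $j$ there are $\omega_j$ with $\bar\lambda_j^{-3/2}=(a_j+o(1))\mathsf r_j(\tau)$ and a background $v_j$ for $\omega_j$. For the classical rates we use the polynomial backgrounds, and for the others Proposition 3.1. The function

$$v^0(x,t)=\sum_j\iota_j\chi_j(x)\,v_j(x-q_j,t)$$

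satisfies (B1)–(B3), with $C_0,\delta,\vartheta$ independent of small $T$.

**Smooth initial data.** Given $T$, choose a smooth $\theta(t)\in[0,1]$ with $\theta(-T)=1$ and $\theta=0$ for $t\ge-T/2$. Let $\mathsf m$ be a spatial mollifier, and put

$$v=v^0+\theta\,(v^0*\mathsf m-v^0).$$

Let $E^0=\mathcal Hv^0-f(v^0)$. Then $\mathcal Hv-f(v)$ equals $(1-\theta)E^0+\theta\,E^0*\mathsf m$ plus a remainder supported in $t\le-T/2$. Both this remainder and $v-v^0$ tend to zero uniformly with the radius of $\mathsf m$.

So for a small enough radius, $v$ satisfies (B1)–(B3), with $C_0$ replaced by a fixed multiple and $\vartheta(\tau)$ by $\vartheta(\tau)+\tau$. Moreover $v(\cdot,-T)\in C_c^\infty(\Omega)$. Theorem 2 now gives a solution with the required initial regularity and asymptotics.

**The energy bound.** Since $|u|\le C+\sum_jU_j$, we have

$$|u|^p\le C|u|+C\sum_jU_j^p\qquad\text{for }p=\tfrac73\text{ and }p=\tfrac{10}3.$$

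The case $p=\frac73$, the identity $\int_{\mathbb R^5} U_j^{7/3}=C\lambda_j^{3/2}$, Duhamel's formula and Gronwall's inequality bound $\|u(t)\|_{L^1}$. The case $p=\frac{10}3$ then bounds $\|u(t)\|_{L^{10/3}}$. The energy $\frac12\int|\nabla u|^2-\frac3{10}\int|u|^{10/3}$ is nonincreasing, so $\|\nabla u(t)\|_{L^2}$ is bounded.

**The exponents.** (a) Let $m\ge68Q$ have denominator $Q$. If $m\in3\mathbb Z$, the rate is classical. Otherwise put $D=3Q$, and write $m/3\equiv i/D\pmod1$ with an integer $0<i<D$. Take $k=3D$ and $d=3D+3i$. Then $4\le k<d<2k$, and

$$\sigma:=\frac{2d}3+\frac dk=2D+2i+1+\frac iD<4D.$$

Hence $n=m/3-1-\sigma$ is an integer, and $m=m(k,d,n)$. The remaining condition in (1.2) is $m/3>2\sigma-D/2$. It holds because

$$2\sigma-\frac D2<\frac{15D}2=\frac{45Q}2<\frac{68Q}3.$$

(b) The triple $(12,16,n)$ is admissible for $n\ge10$, and $m(12,16,n)=3(n+13)$.

(c) The triple $(4,5,3)$ is admissible because $3>35/12$, and $m(4,5,3)=103/4$. ∎
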